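# Supermassive black hole scalarization from a heavy scalar condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Black hole scalarization can be confined to a window of supermassive masses by coupling a scalar to the square of the Gauss-Bonnet invariant. A recent study concluded that this behavior does not arise from a theory of two canonical scalars. We show that it does, once the heavy scalar is allowed to condense. Our model has second-order equations, a non-negative quartic potential, and all the vacuum solutions of general relativity. Integrating out the heavy field gives the required sign without suppression. We prove that the tachyonic instability of the light field is confined to an adjustable mass window at every subextremal spin, and that neutron stars are protected independently of their equation of state. We also construct the light static black holes with full backreaction. They carry no scalar charge and can be arbitrarily close to Schwarzschild, while the hair of supermassive black holes is unaffected. A no-go theorem for any number of scalars shows that the small residual deviation of light black holes, and their metastability, are unavoidable.

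## I. Introduction

In general relativity (GR), a stationary vacuum black hole is fixed by its mass and spin [1]. A scalar coupled to the Gauss-Bonnet invariant $\mathcal G$ can break this uniqueness. If the coupling is quadratic, the Kerr metric remains a solution, but it becomes tachyonically unstable below a threshold mass and a scalarized branch appears [2–4]. A threshold high enough to matter for LISA or the Event Horizon Telescope would also affect every stellar-mass black hole, in conflict with observations.

Eichhorn, Fernandes, Held and Silva [5] avoided this by adding a coupling to $\mathcal G^2$, which switches the instability off at high curvature. Their model needs an auxiliary scalar with no kinetic term.

Thaalba, Fernandes and Sotiriou [6] asked whether it can be the effective field theory (EFT) of a heavy canonical scalar. They found that the induced term has the wrong sign and is too small. Their numerical study of a two-scalar model on Schwarzschild showed no mass window. A Higgs-like field gave the right sign, but the vacuum solutions of GR were lost, and scalarization of the new vacua was left open. Later work has considered derivative screening [7,8] and a heavy radial mode [9], in both cases for a linear coupling, which makes every black hole hairy. To our knowledge, no supermassive window has been derived from canonical scalars.

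Here we derive one. The heavy field condenses wherever the curvature is large, and the condensate gives the light field a mass. A large self-coupling makes the gravitational effect of the condensate negligible without reducing that mass.

The ingredients have precedents. Multi-scalar Gauss-Bonnet gravity was studied in Ref. [10], and massive self-interacting scalarization in Ref. [11]. Ref. [12] stabilized a scalarizing field during inflation by coupling it to the inflaton. Suppression of one condensate by another is familiar from holographic superconductors [13,14]. What is new here is the use of this competition to produce the window, together with the proofs.

Sec. II sets up the stability problem, and Sec. III proves the no-go theorem. In Sec. IV we introduce the model and integrate out the heavy field. Sec. V establishes the window, Sec. VI includes backreaction, and Sec. VII concludes. We set $G=c=1$.

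## II. Theoretical Background

### A. Scalarization as a variational problem

We consider any number of scalars $\Phi^a$ with action

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big[R-K_{ab}(\Phi)\,\partial\Phi^a\!\cdot\partial\Phi^b-V(\Phi)+f(\Phi)\,\mathcal G\Big]. \tag{1}
$$

Here $K_{ab}$ is positive definite, $V\ge0$, and $V=f=\partial_af=0$ at $\Phi=0$. The field equations are of second order, and every vacuum solution of GR solves them with $\Phi=0$. Until Sec. VI we work in the decoupling limit, in which the metric is held fixed.

A scalar perturbation obeys $(\Box-\mu^2)\delta\Phi=0$. On rotating backgrounds we consider axisymmetric perturbations, from which the usual scalarized solutions branch off. On static backgrounds we include all multipoles. Writing $\int$ for $\int\sqrt{-g}\,d^3x$ over a time slice outside any horizon, define

$$
D[u]=\int g^{ij}\partial_iu\,\partial_ju,\qquad \langle W\rangle_u=\int Wu^2,\qquad Q[u]=D[u]+\langle\mu^2\rangle_u . \tag{2}
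$$

Test functions are regular at the horizon and vanish at large $r$. For a growing mode $e^{st}u$, the wave equation is a self-adjoint eigenvalue problem with eigenvalue $-s^2$ and positive weight $-g^{tt}$. The number of growing modes is therefore the number of negative directions of $Q$, and the largest rate is

$$
s^2=\sup_u\frac{-Q[u]}{\langle-g^{tt}\rangle_u}. \tag{3}
$$

We call a configuration *stable* if $Q\ge0$.

For Kerr with spin $j=a/M\in[0,1)$, set $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=(r-r_+)(r-r_-)$. The measure is $\Sigma\,dr\,d\Omega$, and

$$
D[u]=\int(\Delta u_r^2+u_\theta^2)\,dr\,d\Omega,\qquad 
\mathcal G=48M^2\,\mathrm{Re}\,(r-ia\cos\theta)^{-6}. \tag{4}
$$

In particular $|\mathcal G|\le48M^2/\Sigma^3$.

With $r=M+\sqrt{M^2-a^2}\cosh y$, the form $D$ is proportional to the Dirichlet form of $\mathbb H^2\times S^2$, and the horizon is the origin of $\mathbb H^2$. Interior elliptic regularity, the maximum principle and Harnack's inequality [15] thus hold up to the horizon. A logarithmic cutoff at this origin also shows that it makes no difference whether test functions vanish there.

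Finally, $\int u^2dr=-2\int(r-r_+)uu_r\,dr$ and $\Delta\ge(r-r_+)^2$. The Cauchy-Schwarz inequality then gives Hardy's inequality,

$$
\langle\Sigma^{-1}\rangle_u\le4D[u]. \tag{5}
$$

### B. Supermassive scalarization and the sign problem

The effective mass proposed in Ref. [5] is

$$
\mu^2=-\alpha\,\mathcal G+\alpha_2^3\,\mathcal G^2,\qquad \alpha,\alpha_2>0. \tag{6}
$$

A heavy field with Lagrangian $-m^2\psi^2+2J\psi$ induces the term $+J^2/m^2$. For $J\propto\phi\mathcal G$ this corresponds to $\alpha_2^3<0$, which is the obstruction of Ref. [6]. That work expanded about $\psi=0$, where the operators $\psi^2\mathcal G$ and $\psi^4$ are unimportant. We will see that they are decisive when $\psi=0$ is unstable.

## III. What canonical scalars cannot do

Define the energy of a stationary axisymmetric scalar configuration on Kerr, and the largest fractional binding energy, by

$$
E[\Phi]=\frac1{16\pi}\int\big(K_{ab}\,g^{ij}\partial_i\Phi^a\partial_j\Phi^b+V-f\mathcal G\big),\qquad b(M)=-\frac{\inf E}{M}\in[0,\infty]. \tag{7}
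$$

*In every theory (1), at fixed $j$, the number of growing axisymmetric scalar modes of Kerr is a non-increasing function of $M$. Moreover, for $M_1<M_2$,*

$$
s(M_1)\ge\Big(\frac{M_2}{M_1}\Big)^2s(M_2),\qquad b(M_1)\ge\Big(\frac{M_2}{M_1}\Big)^2b(M_2), \tag{8}
$$

*where $s=0$ if there is no growing mode.*

To prove this, regard the fields as functions of $r/M$ and $\theta$. The three terms in $E$ scale as $M$, $M^3$ and $M^{-1}$, so

$$
M E=M^2\hat K+M^4\hat V-\hat F,\qquad \hat K,\hat V\ge0, \tag{9}
$$

where the hatted functionals do not depend on $M$. Thus $ME$ is non-decreasing in $M$ for each configuration, and $M^2b$ is non-increasing.

The Hessian of $V$ at $\Phi=0$ is non-negative, so the quadratic form $MQ$ has the same structure. A subspace on which $Q<0$ at $M_2$ therefore remains negative at $M_1$. The denominator in Eq. (3) scales as $M^3$, so $M^4s^2$ is non-increasing. This completes the proof. A coupling to the Pontryagin density scales like $\mathcal G$ and changes nothing.

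This turns the numerical finding of Ref. [6] into a theorem, for all couplings, spins and numbers of fields. It also shows what can be hoped for. If supermassive black holes scalarize, then light black holes cannot be both exactly Kerr and stable, and their lowest-energy state is strongly bound.

The theorem does not say *which* field grows around a light black hole, or how far it grows before reaching a stable equilibrium. We now use this freedom.

## IV. A condensed heavy scalar and effective field theory

Consider the Lagrangian

$$
16\pi\mathcal L=R-(\partial\phi)^2-(\partial\psi)^2-m^2\psi^2-\frac\lambda2\psi^4-\kappa\phi^2\psi^2+\big[\alpha F(\phi)+\beta\psi^2\big]\mathcal G. \tag{10}
$$

All constants are positive, and $F$ is even with $F=\phi^2+O(\phi^4)$. The model belongs to the class (1) and is symmetric under separate reflections of $\phi$ and $\psi$. We use the parameters

$$
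\delta=\frac\alpha\beta,\qquad \gamma=\frac{\kappa\beta}{\lambda\alpha},\qquad \mathcal G_c=\frac{m^2}\beta\equiv\frac3{4M_c^4}. \tag{11}
$$

A Schwarzschild black hole of mass $M_c$ has $\mathcal G=\mathcal G_c$ on its horizon. Since $m^2M_c^2=3\alpha/(4\delta M_c^2)$, the field $\psi$ is heavy when $M_c\le\sqrt\alpha$ and $\delta\ll1$.

Set $\phi=0$ and $\psi=\chi/\sqrt\lambda$. The equation for $\psi$ becomes

$$
(-\Box+m^2+\chi^2-\beta\mathcal G)\chi=0. \tag{12}
$$

Perturbations of $\phi$ about this background are governed by

$$
Q_\phi[u]=D[u]+\langle\mu_\phi^2\rangle_u,\qquad \mu_\phi^2=-\alpha\mathcal G+\gamma\delta\,\chi^2 . \tag{13}
$$

Neither equation contains $\lambda$, whereas the stress tensor of $\psi$ is proportional to $1/\lambda$. The decoupling limit is therefore $\lambda\to\infty$ at fixed $\alpha,\delta,\gamma,M_c$, and the mass given to $\phi$ survives it.

### A. The condensate

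The following facts are standard for equations of the type (12) [16]. We derive them in the form we need, on Kerr or on a static star with bounded curvature.

*Eq. (12) has a solution $\chi\ge0$ that decays exponentially, obeys $\chi^2\le\sup(\beta\mathcal G-m^2)_+$, and satisfies*

$$
H[u]\equiv D[u]+\langle m^2+\chi^2-\beta\mathcal G\rangle_u\ge0\quad\text{for all }u. \tag{14}
$$

*It vanishes if $\psi=0$ is stable, and is strictly positive otherwise.* Here $x_+=\max(x,0)$.

If $\psi=0$ is stable, Eq. (14) holds with $\chi=0$. Otherwise the functional

$$
\mathcal E[v]=D[v]+\langle m^2-\beta\mathcal G\rangle_v+\tfrac12\int v^4
$$

takes negative values. Since $\beta\mathcal G>m^2/2$ only in a compact region, $\mathcal E$ is coercive and weakly lower semicontinuous. It therefore has a nonzero minimizer $\chi$.

Replacing $\chi$ by $|\chi|$, and truncating $\chi^2$ at $\sup(\beta\mathcal G-m^2)_+$, does not raise $\mathcal E$. So $\chi$ is a bounded non-negative solution, and it is positive by Harnack's inequality. Comparison with $e^{-m'r}$, for any $m'<m$, gives the decay. Integrating by parts and using Eq. (12),

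$$
H[u]=\int\chi^2g^{ij}\,\partial_i(u/\chi)\,\partial_j(u/\chi)\ge0,
$$

which is Eq. (14).

Since $H[\chi]=0$, we also have

$$
\mathcal E[v]-\mathcal E[\chi]=H[v]+\tfrac12\int(v^2-\chi^2)^2 . \tag{15}
$$

The condensate is thus the unique minimizer up to sign. It is stable against perturbations of $\psi$, whose quadratic form is $H[u]+2\langle\chi^2\rangle_u$.

### B. Integrating out the heavy field

Neglecting gradients of $\psi$ gives $\lambda\psi^2=(\beta\mathcal G-m^2-\kappa\phi^2)_+$, and

$$
16\pi\mathcal L_{\rm EFT}=R-(\partial\phi)^2+\alpha F(\phi)\mathcal G+\frac1{2\lambda}\big(\beta\mathcal G-m^2-\kappa\phi^2\big)_+^2 . \tag{16}
$$

The induced term is a positive square, as in Sec. II B. However, the mass of $\phi$ comes from its cross term, which has the opposite sign:

$$
\mu_\phi^2=-\alpha\mathcal G+\gamma\alpha\,(\mathcal G-\mathcal G_c)_+ . \tag{17}
$$

For $\gamma>1$ this is positive at high curvature. The purely gravitational part of the induced term is of order $1/\lambda$, while Eq. (17) is independent of $\lambda$. The Higgs-like model of Ref. [6] also relies on a cross term. Here, in addition, $\psi$ vanishes in the vacuum, so the solutions of GR survive in the theory (10).

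The neglect of gradients can be justified. Let $w=\chi^2/\beta$ and $w_*=(\mathcal G-\mathcal G_c)_+$. Dropping $D\ge0$ gives, in the $L^2$ norm,

$$
\mathcal E[\chi]/\beta^2\ge\tfrac12\|w-w_*\|^2-\tfrac12\|w_*\|^2 .
$$

Now take trial functions $\sqrt\beta\,v$, with $v$ smooth and $v^2$ approximating $w_*$. They give $\limsup\mathcal E[\chi]/\beta^2\le-\frac12\|w_*\|^2$ as $\beta\to\infty$ at fixed $\mathcal G_c$. Hence $w\to w_*$ in $L^2$, and Eq. (17) is the exact heavy-field limit of Eq. (13).

The operator of Ref. [5] itself arises if $\kappa\phi^2\psi^2$ is replaced by $\tilde\kappa\phi^2\psi^4$. The condensate is unchanged, and the same limit gives

$$
\mu_\phi^2=-\alpha\mathcal G+\alpha_2^3(\mathcal G-\mathcal G_c)_+^2,\qquad\alpha_2^3=\tilde\kappa\beta^2/\lambda^2 . \tag{18}
$$

As $\mathcal G_c\to0$, this becomes Eq. (6) wherever $\mathcal G\ge0$, and so on the whole Schwarzschild exterior. Both the sign and the size are as required.

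The results below hold at finite $\beta$ and do not use the gradient expansion.

## V. The scalarization window

### A. Light compact objects

The key observation is that Eq. (14) bounds the destabilizing term $\alpha\mathcal G$, without any knowledge of the profile $\chi$. For an object of mass $M\le M_c$, define

$$
r_0^2=\tfrac83M^{2/3}M_c^{4/3},\qquad\xi=M^{2/3}M_c^{-8/3}.
$$

*Let $\gamma\ge1$. Suppose the background admits a function $\varrho>0$ and a constant $h$ such that*

$$
\langle\varrho^{-2}\rangle_u\le h^2D[u],\qquad\varrho^2\le r^2+M^2,\qquad\varrho^2g^{rr}\le r^2, \tag{19}
$$

*and that $\varrho^2\mathcal G\le48M^2/r^4$ for $r\ge r_0$. Then*

$$
Q_\phi[u]\ge\Big[1-(1+h)^2\delta-\tfrac{15}4h^2\alpha\xi\Big]D[u]. \tag{20}
$$

To prove this, let $\zeta=\min(1,r_0/r)$. Apply Eq. (14) to $\zeta u$ and multiply by $\delta$:

$$
\alpha\langle\zeta^2\mathcal G\rangle_u\le\delta D[\zeta u]+\big\langle\zeta^2(\alpha\mathcal G_c+\delta\chi^2)\big\rangle_u .
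$$

Insert this in Eq. (13). The condensate appears with coefficient $\delta(\gamma-\zeta^2)\ge0$ and can be dropped, leaving

$$
Q_\phi[u]\ge D[u]-\delta D[\zeta u]-\alpha\big\langle\zeta^2\mathcal G_c+(1-\zeta^2)\mathcal G\big\rangle_u . \tag{21}
$$

Since $|\zeta'|\le1/r$, we have $g^{rr}\zeta'^2\le\varrho^{-2}$. The triangle inequality and Eq. (19) then give $D[\zeta u]\le(1+h)^2D[u]$.

For the last term of Eq. (21), use $(1-t)t^2\le4/27$ with $t=r_0^2/r^2$:

$$
\varrho^2\big[\zeta^2\mathcal G_c+(1-\zeta^2)\mathcal G\big]\le r_0^2\mathcal G_c+M^2\mathcal G_c+\frac{64M^2}{9r_0^4}\le2\xi+\tfrac34\xi+\xi .
$$

One more use of Eq. (19) gives Eq. (20).

The curvature inside $r_0$ never entered the argument. We apply the bound to two cases, taking $M_c\le\sqrt\alpha$ from now on.

1. *Kerr black holes.* The hypotheses hold with $\varrho^2=\Sigma$ and $h=2$, by Eqs. (4) and (5) and $\Delta\le r^2$. For $\delta<1/9$, the condensed configuration is therefore stable at every spin whenever
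$$
M<M_-\equiv\Big(\frac{1-9\delta}{15\,\alpha}\Big)^{3/2}M_c^4 . \tag{22}
$$

2. *Static stars.* Consider a spherical perfect-fluid star with radius at most $r_0$, non-negative pressure, and non-negative density that does not increase outwards. Its metric $-A\,dt^2+dr^2/B+r^2d\Omega^2$ has $A'\ge0$ and $1/9\le B\le1$ [17]. From $\sqrt A\le(r\sqrt A)'$, integration by parts gives $\int\sqrt A\,u^2dr\le4\int r^2\sqrt A\,u_r^2\,dr$. Hence Eq. (19) holds with $\varrho=r$ and $h=6$. For $\delta<1/49$ the star is stable against $\phi$, whatever its equation of state, if
$$
M<\Big(\frac{1-49\delta}{135\,\alpha}\Big)^{3/2}M_c^4 . \tag{23}
$$

The proof also covers the model behind Eq. (18). There the dropped terms are controlled by $\alpha w-\alpha_2^3w^2\le\alpha^2/(4\alpha_2^3)$. The same bounds follow with $\mathcal G_c$ replaced by $\mathcal G_c+\alpha/(4\alpha_2^3)$ in the definition of $M_c$.

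### B. The edges of the window

Fix $j$. By Sec. III, the form $D-\alpha\langle\mathcal G\rangle$ has a negative direction exactly when $M$ is below some threshold $M_+$. The form $D+\langle m^2-\beta\mathcal G\rangle$ has a threshold $M_\psi$ in the same sense. Both are finite by Eq. (5), and both are positive because $\mathcal G>0$ near the equator.

The mass $M_+$ is the usual single-field threshold, and $M_+/\sqrt\alpha$ depends only on $j$. For $j=0$ its numerical value is $1.174\sqrt\alpha$ [2,3].

The largest value of $\mathcal G$ is $48M^2/r_+^6$. The field $\psi$ cannot condense unless this exceeds $\mathcal G_c$, so

$$
M_\psi\le(2M/r_+)^{3/2}M_c\le2^{3/2}M_c . \tag{24}
$$

Trial functions supported where $\mathcal G>\mathcal G_c$ show that the first inequality is saturated as $\delta\to0$. In particular, $M_\psi<M_+$ whenever $M_c/\sqrt\alpha$ is small enough. We can now state the main result.

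*Let $\delta<1/9$, $\gamma\ge1$, $M_c\le\sqrt\alpha$ and $M_\psi<M_+$. Then:*

1. *For $M\ge M_+$, Kerr with $\phi=\psi=0$ is stable.*
2. *For $M_\psi\le M<M_+$, Kerr is stable against $\psi$ and unstable against $\phi$.*
3. *For $M<M_-$, the condensate with $\phi=0$ is stable against both fields.*
4. *For any $\eta\in(0,1)$ and all sufficiently large $\gamma$, statement 3 extends to all $M\le(1-\eta)M_\psi$.*

*In cases 3 and 4, $Q_\phi\ge cD$ for some $c>0$.*

Statements 1 and 2 follow from the definitions, since $\chi=0$ for $M\ge M_\psi$. Statement 3 follows from Sec. IV A and Eq. (22).

For statement 4, it remains to treat the compact interval $I=[M_-/2,(1-\eta)M_\psi]$. Choose $x_1$ so that $\alpha\Sigma\mathcal G\le1/8$ for $r/M\ge x_1$ and all $M\in I$. We claim that $\chi$ has a positive lower bound on $r/M\le x_1$, uniformly over $I$.

If not, there is a sequence $M_n\to M_*\in I$ along which the minimum of $\chi$ on this region tends to zero. The potential in Eq. (12) is uniformly bounded, so Harnack's inequality makes $\chi$ tend to zero on every compact set. Eq. (14) then gives $D+\langle m^2-\beta\mathcal G\rangle\ge0$ at $M_*$. This contradicts $M_*<M_\psi$ and proves the claim.

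Since $\chi$ does not depend on $\gamma$, for large $\gamma$ we have $\mu_\phi^2\ge0$ on $r/M\le x_1$. Hence $\Sigma\mu_\phi^2\ge-1/8$ everywhere, and Eq. (5) gives $Q_\phi\ge D/2$. This completes the proof.

The set of masses at which $\phi$ is unstable therefore contains $[M_\psi,M_+)$ and is contained in $((1-\eta)M_\psi,M_+)$. Its two edges are set independently by $M_c$ and $\alpha$.

## VI. Including backreaction

### A. Light black holes

We now show that the static condensed black holes are limits of exact solutions. Write

$$
ds^2=-N^2B\,dt^2+\frac{dr^2}B+r^2d\Omega^2,\qquad B_0=1-\frac{2M}r .
$$

*Fix $\alpha,\delta,\gamma,M_c$ and $M<M_\psi$, with $j=0$. For all sufficiently large $\lambda$, the theory (10) has an asymptotically flat solution with a regular ($C^2$) horizon at $r=2M$. It has $\phi=0$, an exponentially decaying $\psi$, and*

$$
\sqrt\lambda\,\psi=\chi+O(\lambda^{-1}),\qquad N=1+O(\lambda^{-1}),\qquad B/B_0=1+O(\lambda^{-1}), \tag{25}
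$$

*uniformly in $r\ge2M$. In cases 3 and 4 of Sec. V B, this solution has no growing $\phi$ mode in any multipole.*

We first reduce the field equations. Let a prime denote $d/dr$, and define

$$
n=N'/N,\qquad W=B'+2Bn,\qquad Z=r+2(1-3B)f',
$$

with $f=\beta\psi^2$ and $V=m^2\psi^2+\lambda\psi^4/2$. Since $r^2N\mathcal G=-4[(1-B)NW]'$, the reduced Lagrangian is

$$
2N(1-B-rB')-Nr^2(B\psi'^2+V)+4Nf'(1-B)W .
$$

Varying $N$ and $B$ gives

$$
ZB'=1-B-\tfrac12r^2(B\psi'^2+V)-4B(1-B)f'', \tag{26}
$$

$$
Zn=\tfrac12r^2\psi'^2+2(1-B)f''. \tag{27}
$$

The angular Einstein equation follows from these, the scalar equation and the Bianchi identity. Combining Eqs. (26) and (27),

$$
ZW=P\equiv1-B+\tfrac12r^2(B\psi'^2-V).
$$

Differentiating this relation gives

$$
\mathcal G=\frac4{r^2}\Big\{B'W-\frac{1-B}Z\Big[P'+W\big(\tfrac12r^2\psi'^2-1+6B'f'+4Bf''\big)\Big]\Big\}. \tag{28}
$$

Now put $\epsilon=1/\lambda$, $\psi=\sqrt\epsilon\,v$ and $B=1-2(M+\nu)/r$, with $\nu(2M)=0$. Eq. (26) and the scalar equation become

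$$
2\nu'=\tfrac12r^2(B\psi'^2+V)+4B(1-B)f''+2(1-3B)B'f', \tag{29}
$$

$$
-r^{-2}(r^2Bv')'-\tfrac12(W-B')v'+(m^2+v^2-\beta\mathcal G)v=0. \tag{30}
$$

With $W=P/Z$ and Eq. (28), this is a closed system for $(\nu,v)$. The right-hand side of Eq. (29) is proportional to $\epsilon$. Crucially, $v''$ occurs only in the combination $Bv''$, so the backreaction does not change the degeneracy of the equations at the horizon.

Let $Y$ be the Banach space of $C^2$ functions on $[2M,\infty)$ which, together with two derivatives, are $O(e^{-mr/2})$. Let $X$ be the space of $v$ with $v,v',B_0v''\in Y$. We take $v\in X$ and $\nu'\in Y$.

The ratio $B/B_0=1-2\nu/(r-2M)$ is bounded in $C^2$, because $\nu/(r-2M)$ is an average of $\nu'$. Also, $Z$ is bounded away from zero for small $\epsilon$. Eqs. (29) and (30) therefore define a smooth map of $(\nu,v,\epsilon)$ into $Y\times Y$ near $(0,\chi,0)$, where it vanishes.

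At that point its derivative in $(\nu,v)$ is triangular. One diagonal block is $\nu\mapsto2\nu'$, which is invertible. The other is

$$
L=-\Box_0+m^2+3\chi^2-\beta\mathcal G_0:\ X\to Y,
$$

where the subscript denotes Schwarzschild.

To invert $L$, first consider $(-\Box_0+m^2)v=y$. Since

$$
(-\Box_0+m^2)e^{-mr/2}\ge\tfrac34m^2e^{-mr/2},
$$

the maximum principle gives a unique regular solution that is $O(e^{-mr/2})$. Its derivatives are controlled near the horizon by

$$
r(r-2M)v'=\int_{2M}^r\tilde r^2(m^2v-y)\,d\tilde r,
$$

and elsewhere by the equation itself. Hence $-\Box_0+m^2:X\to Y$ is an isomorphism.

Multiplication by $3\chi^2-\beta\mathcal G_0$ is compact from $X$ to $Y$, because this function decays and $X$ controls one more derivative than $Y$. So $L$ is Fredholm of index zero. It is injective because its quadratic form $H+2\langle\chi^2\rangle$ is positive definite, and it is therefore invertible.

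The implicit function theorem now gives a solution with $\nu=O(\epsilon)$ and $v-\chi=O(\epsilon)$. Eq. (27) gives $N=\exp(-\int_r^\infty n\,dr)=1+O(\epsilon)$, which is $C^2$. The metric is thus $C^2$ at the horizon in ingoing coordinates. This proves Eq. (25).

It remains to check stability against $\phi$. The action is even in $\phi$, so $\delta\phi$ does not mix with the metric or with $\psi$. It obeys Eq. (13) exactly, on the new metric and with $\chi$ replaced by $v$. By Eqs. (25) and (28), the coefficients of $D$ change by a relative $O(\epsilon)$, and the bounded function $r^2\mu_\phi^2$ changes by $O(\epsilon)$. Hardy's inequality then gives $Q_\phi\ge(c-O(\epsilon))D$, which completes the proof.

After rescaling $r$ by $M$, the construction depends continuously on $M$. A single $\lambda$ therefore serves any compact range of masses in $(0,M_\psi)$.

### B. Supermassive black holes

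Setting $\psi=0$ is a consistent truncation of Eq. (10). Every scalarized black hole of the single-field theory with coupling $\alpha F(\phi)\mathcal G$ [2,3,18] is thus an exact solution for all $\lambda$. Its scalar charge and its deviation from Kerr do not shrink as $\lambda$ grows.

On such a solution $\delta\psi$ decouples, with squared mass $m^2+\kappa\phi^2-\beta\mathcal G$. On the fundamental branch $\phi$ has no zeros, and the region $\mathcal G\ge\mathcal G_c$ is compact. The squared mass is therefore non-negative everywhere once $\kappa=\gamma\delta\lambda$ is large. The heavy field then adds no tachyonic instability, and the remaining perturbation equations are those of the single-field theory. For the exponential coupling of Ref. [2], that branch was found numerically to be radially stable over a range of masses below $M_+$ [19].

### C. Scales and metastability

The size of the condensate is easy to bound. On Schwarzschild, $H[\chi]=0$ and the Cauchy-Schwarz inequality give $\int\chi^4\le\beta^2\int\mathcal G^2=2\pi\beta^2/M^5$. Using also $\chi^2\le3\beta/(4M^4)$, we find in the decoupling limit

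$$
\frac{|E|}M\le\frac{\beta^2}{16\lambda M^6},\qquad\Big(\frac{\beta\psi}{M^2}\Big)^2\le\frac{3\beta^3}{4\lambda M^8}. \tag{31}
$$

The second quantity measures the mixing between $\psi$ and the metric.

As an example, take $\sqrt\alpha=4\times10^6M_\odot$, $M_c=2\times10^6M_\odot$, $\delta=10^{-2}$ and any $\gamma\ge1$. Then:

- Schwarzschild black holes between $2\times10^6M_\odot$ and $4.7\times10^6M_\odot$ are unstable to $\phi$.
- Black holes of any subextremal spin are protected below $3.7\times10^3M_\odot$.
- Eq. (23) covers stars up to $58M_\odot$, and $r_0\simeq4\times10^4$ km at one solar mass. Static neutron stars are therefore protected.

The dimensionless quartic coupling of the canonically normalized heavy field is $\hat\lambda=8\pi\ell_{\rm P}^2\lambda$, where $\ell_{\rm P}$ is the Planck length. At one solar mass, the two bounds in Eq. (31) are about $5\times10^{-46}/\hat\lambda$ and $10^{-29}/\hat\lambda$. Large $\lambda$ is thus compatible with very weak self-coupling.

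By Eq. (8), these weakly bound states cannot be global minima of $E$ at large $\lambda$. They are, however, local minima. Suppose $F\le\phi^2$, write $\psi=v/\sqrt\lambda$, and set $z=v^2-\chi^2$. Eq. (15) shows that the energy above the condensate obeys

$$
16\pi\,\Delta E\ge\frac{H[v]}\lambda+Q_\phi[\phi]+\int\Big(\frac{z^2}{2\lambda}+\gamma\delta\,\phi^2z\Big).
$$

The last integrand is at least $-\lambda(\gamma\delta)^2\phi^4/2$. It is also at least $-\gamma\delta\phi^2\chi^2$, because $z\ge-\chi^2$. Taking the geometric mean, it is at least $-\sqrt{\lambda/2}\,(\gamma\delta)^{3/2}\chi|\phi|^3$.

The function $\Sigma\chi$ is bounded. Eq. (5) and the Sobolev inequality on $\mathbb H^2\times S^2$ then give

$$
16\pi\,\Delta E\ge cD[\phi]-C\sqrt\lambda\,D[\phi]^{3/2}, \tag{32}
$$

with $C$ independent of $\lambda$. The state is therefore protected by an energy barrier, whose guaranteed height scales as $1/\lambda$.

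This barrier is low, and we expect that an ambient $\phi$ field, such as that of a scalarized black hole, can overcome it. A bare mass $m_\phi\ll1/\sqrt\alpha$ would give that field a finite range. Such a mass only increases $Q_\phi$, so it preserves our stability bounds and slightly lowers $M_+$.

## VII. Conclusions and Discussion

We have asked whether scalarization in a supermassive window can arise from canonical scalar fields, and found that it can. A heavy field that condenses at high curvature induces an effective mass of the sign and size needed in Ref. [5]. This removes both obstructions identified in Ref. [6], and it does so while keeping the vacuum solutions of GR.

Inside the window the light field is unstable, and the known scalarized black holes are exact solutions. Below the window, isolated black holes and neutron stars carry a short-ranged condensate and no scalar charge. For static black holes we have shown in the full theory that the deviation from GR is of order $1/\lambda$.

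The monotonicity theorem of Sec. III shows that two features of the model cannot be removed within the class (1). Light black holes cannot be exactly Kerr and stable. If they are close to Kerr while supermassive black holes have sizeable hair, they can only be metastable in the decoupling limit.

Several questions remain open. On Kerr we treated axisymmetric modes in the decoupling limit, so superradiance is not covered. With backreaction we proved existence and stability against $\phi$ for static black holes, without an explicit threshold for $\lambda$. Coupled perturbations of $\psi$ and the metric at finite $\lambda$ remain to be studied. We have not addressed the radiative stability of the flat $\phi$ potential, or the ultraviolet origin of the Gauss-Bonnet couplings themselves. Finally, a small black hole inspiralling into a scalarized one may lose its protection, and its fate is a natural problem for LISA modeling.

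## References

[1] B. Carter, Phys. Rev. Lett. **26**, 331 (1971); D. C. Robinson, Phys. Rev. Lett. **34**, 905 (1975).

[2] D. D. Doneva and S. S. Yazadjiev, Phys. Rev. Lett. **120**, 131103 (2018), arXiv:1711.01187.

[3] H. O. Silva, J. Sakstein, L. Gualtieri, T. P. Sotiriou and E. Berti, Phys. Rev. Lett. **120**, 131104 (2018), arXiv:1711.02080.

[4] D. D. Doneva, F. M. Ramazanoğlu, H. O. Silva, T. P. Sotiriou and S. S. Yazadjiev, Rev. Mod. Phys. **96**, 015004 (2024), arXiv:2211.01766.

[5] A. Eichhorn, P. G. S. Fernandes, A. Held and H. O. Silva, "Breaking black-hole uniqueness at supermassive scales," arXiv:2312.11430.

[6] F. Thaalba, P. G. S. Fernandes and T. P. Sotiriou, "Supermassive black hole scalarization and effective field theory," arXiv:2506.21434.

[7] F. Thaalba, L. Gualtieri, T. P. Sotiriou and E. Trincherini, "Screening of dipolar emission in two-scale Gauss-Bonnet gravity," arXiv:2512.04083.

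[8] G. Lara, G. Trenkler and L. G. Trombetta, "Primary black-hole scalar charges and kinetic screening in K-essence-Gauss-Bonnet gravity," arXiv:2512.23683.

[9] G. Trenkler, L. G. Trombetta and A. Vikman, "Split Ends: UV Physics branches Black Hole Hair," arXiv:2611.31438.

[10] D. D. Doneva, K. V. Staykov, S. S. Yazadjiev and R. Z. Zheleva, Phys. Rev. D **102**, 064042 (2020), arXiv:2006.11515.

[11] C. F. B. Macedo *et al.*, "Self-interactions and spontaneous black hole scalarization," arXiv:1903.06784.

[12] T. Anson, E. Babichev and S. Ramazanov, Phys. Rev. D **100**, 104051 (2019), arXiv:1905.10393.

[13] P. Basu *et al.*, "Competing holographic orders," arXiv:1007.3480.

[14] "Holographic multi-condensate with nonlinear terms," arXiv:2105.14294.

[15] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001).

[16] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).

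[17] H. A. Buchdahl, Phys. Rev. **116**, 1027 (1959).

[18] P. V. P. Cunha, C. A. R. Herdeiro and E. Radu, Phys. Rev. Lett. **123**, 011101 (2019), arXiv:1904.09997.

[19] J. L. Blázquez-Salcedo, D. D. Doneva, J. Kunz and S. S. Yazadjiev, Phys. Rev. D **98**, 084011 (2018).
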